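\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sy}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\CR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}

\title[Frame-indifferent equations with nowhere $C^1$ solutions]{Frame-indifferent isotropic equations with nowhere $C^1$ Lipschitz weak solutions}
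\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence-form systems, convex integration, frame indifference, polyconvexity, incompressible elasticity, nowhere $C^1$ solutions}

\begin{document}

\begin{abstract}
Liao and Yan proved that $\dv\sigma(Du)=0$ has nowhere $C^1$ Lipschitz solutions when $\sigma$ satisfies Condition $O_N$. No frame-indifferent system satisfies that condition. We prove their theorem under a weaker hypothesis, which allows a symmetric Cauchy stress and the constraint $\det Du=1$, and we give a pointwise criterion for this hypothesis. There are two applications. First, the strongly polyconvex integrand $|Du|^2+|{\wedge^2}Du|^2$ has nowhere $C^1$ Lipschitz critical points on every bounded domain of $\R^n$, $n\ge3$. Second, for every isotropic, strictly rank-one convex, incompressible elastic material in dimension two or three, every volume-preserving $C^1$ diffeomorphism is a uniform limit of nowhere $C^1$ bi-Lipschitz equilibria with the same boundary values. This includes the neo-Hookean and Mooney--Rivlin materials.
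\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\Omega\subset\R^n$ be a bounded domain and let $\sigma\colon\R^{m\times n}\to\R^{m\times n}$ be continuous. This paper concerns the system
\begin{equation}\label{DE}
\dv\sigma(Du)=0\quad\text{in }\Omega
\end{equation}
for $u\colon\Omega\to\R^m$, and its counterpart in incompressible elasticity,
\begin{equation}\label{IE}
\dv\big(DW(Du)-\varpi\cof Du\big)=0,\qquad \det Du=1\quad\text{in }\Omega,
\end{equation}
where $m=n$, $W$ is the stored energy and $\varpi$ is the unknown pressure. A \emph{Lipschitz weak solution} is a map in $W^{1,\infty}(\Omega;\R^m)$ that satisfies the system in the sense of distributions.

A function $F$ of matrices is \emph{frame-indifferent} if $F(QA)=F(A)$ for all $Q\in SO(m)$, and \emph{isotropic} if $F(AQ)=F(A)$ for all $Q\in SO(n)$. If $F$ is frame-indifferent and $\sigma=DF$, then
\begin{equation}\label{symm}
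\sigma(A)A^T\ \text{ is symmetric for every }A.
\end{equation}

Partial regularity holds for Lipschitz solutions of \eqref{DE} when $\sigma$ is smooth and strongly quasimonotone \cite{Fu87,Ha95}, and for minimizers of strongly quasiconvex integrals \cite{Ev86}; see \cite{EG99} for area-preserving minimizers. It fails for critical points. M\"uller and \v Sver\'ak \cite{MSv03} found a strongly quasiconvex integrand on $\R^{2\times2}$ with nowhere $C^1$ Lipschitz critical points, and Sz\'ekelyhidi \cite{Sz04} found a strongly polyconvex one. Weak local minimizers and higher dimensions are treated in \cite{KT03,MS24}. Guo, Kim and Yan \cite{GKY26} isolated a sufficient condition for such behavior in the parabolic case, called Condition $O_N$. Liao and Yan \cite[Theorem 1.1]{LY26} then proved the following. If $\sigma$ is locally Lipschitz and satisfies Condition $O_N$, and if $\dv\bar V=0$ and $(D\bar u,\bar V)$ is continuous on $\bar\Omega$ with values in an associated open set $\Sigma(1)$, then $\bar u$ is a uniform limit of nowhere $C^1$ Lipschitz solutions of \eqref{DE} with the same boundary values.

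The elliptic examples in these works are built around a chosen finite configuration of matrices. Whether structural assumptions on the energy restore regularity is raised as an open problem in \cite{GT24}. For energies with rotational symmetry there are positive results in two dimensions: for critical points of the area \cite{HMT23}, and for stationary points of conformally invariant frame-indifferent energies \cite{GT26}. Condition $O_N$ gives no information on such energies, because it is incompatible with \eqref{symm} when $m\ge2$ (Proposition \ref{prop-ON}).

We remove this restriction. As in \cite{LY26}, we write the equations as a relation
\begin{equation}\label{pdr}
\dv V=0,\qquad (Du,V)\in\K\quad\text{a.e. in }\Omega,
\end{equation}
where $\K$ is a closed subset of $\E=\R^{m\times n}\times\R^{m\times n}$. We work in a manifold $\M\subset\E$ from one of three classes:
\begin{itemize}
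\item[(I)] $m,n\ge1$ and $\M=\E$;
\item[(II)] $2\le m<n$ and $\M=\{(A,B):\operatorname{rank}A=m,\ BA^T=AB^T\}$;
\item[(III)] $m=n\ge2$ and $\M=\{(A,B):\det A=1,\ BA^T=AB^T\}$.
\end{itemize}
Our hypothesis, Condition $\CR$ (Definition \ref{def-R}), asks that each point of a relatively open set $\Sigma\subset\M$ can be split inside $\Sigma$ until most of its mass is near $\K$. We write $\PP(A,B)=A$, and $\omega_f(x)$ for the essential oscillation of $f$ at $x$.

\begin{theorem}\label{main}
Let $\Sigma\subset\M$ satisfy Condition $\CR$ for the closed set $\K$. Let $\bar u\in C^1(\bar\Omega;\R^m)$ and $\bar V\in C(\bar\Omega;\R^{m\times n})$ satisfy
\[
\dv\bar V=0,\qquad (D\bar u,\bar V)\in\Sigma\quad\text{in }\Omega .
\]
In class {\rm(III)}, assume also that $\bar u$ is injective. Let $\Sigma_0$ be the connected component of $\Sigma$ (of $\Sigma\cap\{B=\bar V\}$ if $n=1$) that contains $(D\bar u,\bar V)(\Omega)$.

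Then for every $\delta>0$ there is a solution $(u,V)$ of \eqref{pdr} with the following properties:
\begin{itemize}
\item[(a)] $\|u-\bar u\|_{L^\infty(\Omega)}<\delta$;
\item[(b)] after extension by zero, $u-\bar u$ is Lipschitz on $\R^n$ and $V-\bar V$ is divergence-free in $\R^n$;
\item[(c)] $V\in L^\infty$ in classes {\rm(I)} and {\rm(II)}, and $V\in L^q$ for all $q<\infty$ in class {\rm(III)};
\item[(d)] in class {\rm(III)}, $u=\bar u\circ\phi$ for a volume-preserving bi-Lipschitz homeomorphism $\phi$ of $\R^n$ that is the identity outside $\Omega$;
\item[(e)] $\omega_{Du}(x)=\diam\PP(\Sigma_0)>0$ for every $x\in\Omega$, so $u$ is nowhere $C^1$.
\end{itemize}
\end{theorem}

If $\sigma$ satisfies Condition $O_N$, then $\Sigma(1)$ satisfies Condition $\CR$ in class (I) for the graph of $\sigma$ (Proposition \ref{prop-ON}). Hence Theorem \ref{main} contains \cite[Theorem 1.1]{LY26}, for merely continuous $\sigma$ and with the exact value of the oscillation. The main gain lies in classes (II) and (III), where it applies to classical equations.

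Let $|{\wedge^2}A|^2$ denote the sum of the squares of the $2\times2$ minors of $A$, and let $P=[I_2,0]\in\R^{2\times n}$.

\begin{theorem}\label{main2}
Let $m\ge2$, $n\ge3$ and
\begin{equation}\label{quartic}
F(A)=\tfrac12|A|^2+\tfrac12|{\wedge^2}A|^2,\qquad A\in\R^{m\times n}.
\end{equation}
For every sufficiently large $\lambda$ there is $\eta>0$ with the following property. If $\bar u\in C^1(\bar\Omega;\R^2)$ and $|D\bar u-\lambda P|<\eta$ on $\bar\Omega$, then the problem
\[
\dv DF(Du)=0\ \text{ in }\Omega,\qquad u=(\bar u,0)\in\R^2\times\R^{m-2}\ \text{ on }\partial\Omega
\]
has infinitely many Lipschitz weak solutions that are nowhere $C^1$ in $\Omega$.
\end{theorem}

\begin{theorem}\label{main3}
Let $n\in\{2,3\}$. Let $W$ be a $C^1$ function near $SL(n)$ whose restriction to $SL(n)$ is frame-indifferent, isotropic, and strictly convex on every rank-one line in $SL(n)$. Let $\bar u\in C^1(\bar\Omega;\R^n)$ be any bi-Lipschitz map with $\det D\bar u=1$, and let $\delta>0$.

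Then there are a bi-Lipschitz homeomorphism $u\colon\bar\Omega\to\bar u(\bar\Omega)$, nowhere $C^1$ in $\Omega$, and a pressure $\varpi\in\bigcap_{q<\infty}L^q(\Omega)$ such that
\[
\det Du=1\ \text{ a.e.},\qquad u=\bar u\ \text{ on }\partial\Omega,\qquad \|u-\bar u\|_{L^\infty(\Omega)}<\delta,
\]
and
\begin{equation}\label{weak-IE}
\int_\Omega\langle DW(Du)-\varpi\cof Du,\,D\varphi\rangle\,dx=0\qquad\forall\,\varphi\in C^\infty(\R^n;\R^n).
\end{equation}
\end{theorem}

\begin{remark}
\leavevmode

(i) The polynomial \eqref{quartic} is strongly polyconvex, frame-indifferent and isotropic. We know of no earlier integrand with these three properties that has nowhere $C^1$ Lipschitz critical points. Nor do we know of earlier nowhere $C^1$ solutions of \eqref{IE} for a strictly rank-one convex isotropic material.

(ii) Theorem \ref{main3} covers $W=c_1|A|^2+c_2|\cof A|^2$ with $c_1>0$ and $c_2\ge0$, that is, the neo-Hookean and Mooney--Rivlin materials. No growth condition on $W$ and no restriction on the size of $D\bar u$ is needed.

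(iii) The test functions in \eqref{weak-IE} need not vanish on $\partial\Omega$, so the boundary is also free of traction. For $\bar u(x)=x$ we obtain nontrivial equilibria on $\R^n$ that are undeformed and stress-free outside $\Omega$.

(iv) We do not claim that the pressure is bounded, or that the solutions are minimizers or stationary under inner variations. The solutions in Theorem \ref{main2} have gradients of rank at most two, so compressible elasticity with $\det Du>0$ is not covered.
\end{remark}

We call a point of $\M$ \emph{flexible} if it lies in a set that satisfies Condition $\CR$.

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
For \eqref{quartic} we have $DF(A)=(1+|A|^2)A-AA^TA$. Appending zero components therefore preserves solutions, and we may take $m=2$. By Proposition \ref{prop-quartic}, for large $\lambda$ some point $(\lambda P,B_\lambda)$ is flexible in class (II) for the graph of $DF$. Let $\Sigma$ be the corresponding set, and put
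\[
U=(\bar u/\lambda,x_3,\dots,x_n),\qquad \bar V=B_\lambda\cof DU .
\]
Then $\dv\bar V=0$, and $\bar VD\bar u^T=\lambda(\det DU)B_\lambda P^T$ is symmetric. If $\eta$ is small, then $(D\bar u,\bar V)\in\Sigma$ and Theorem \ref{main} applies. The solutions differ from $\bar u$ and $\delta$ is arbitrary, so there are infinitely many.

For Theorem \ref{main3}, let
\begin{equation}\label{KW}
\K=\{(A,DW(A)-\varpi\cof A):A\in SL(n),\ \varpi\in\R\}.
\end{equation}
By Proposition \ref{prop-inc}, every point of $\M$ in class (III) is flexible. Condition $\CR$ is preserved by finite unions, so the compact set $(D\bar u,0)(\bar\Omega)$ lies in a set that satisfies it. Apply Theorem \ref{main} with $\bar V=0$.
\end{proof}

Several ingredients are known. Condition $\CR$ is a form of the relaxation property of Dacorogna and Marcellini \cite{DM99} and of the reducibility of M\"uller and Sychev \cite{MSy01}. The category argument in Section \ref{s-3} follows Kirchheim \cite{Ki03}. The use of flows to preserve a determinant comes from \cite{MSv99}. Localized waves for symmetric divergence-free fields are familiar from the Euler equations \cite{DLS09}, and Theorem \ref{main3} is analogous to the $h$-principle for stationary Euler flows in \cite{CS14}.

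The new part is the construction of flexible points. Theorem \ref{criterion} shows that $\rho_0$ is flexible if the wave directions from $\rho_0$ to $\K$ positively span the tangent space of $\M$ \emph{modulo the symmetries of $\K$}. Without symmetries this is close to Kirchheim's construction of maps with finitely many gradients \cite{Ki01}. For our equations the symmetries are essential: if $\sigma$ is strictly rank-one monotone, then all these directions lie in a half-space (Remark \ref{rk-half}). Section \ref{s-4} verifies the criterion for the two applications.

\section{Convex Integration, Laminates and Condition $\CR$}\label{s-2}

\subsection{Notation}
We write $\langle A,B\rangle=\tr(A^TB)$ and $p\otimes a=pa^T$. The symmetric $n\times n$ matrices form the space $\Sy^n$, and $\cof A=(\det A)A^{-T}$ for invertible $A$. The essential oscillation $\omega_f(x)$ is the infimum of $\|f(y)-f(y')\|_{L^\infty(G\times G)}$ over the open neighborhoods $G$ of $x$.

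The wave cone of \cite{GKY26,LY26} is
\[
\Gamma=\{(p\otimes a,C):p\in\R^m,\ a\in\R^n\setminus\{0\},\ C\in\R^{m\times n},\ Ca=0\}.
\]
The map $(A,B)\mapsto BA^T$ is affine in these directions, since
\begin{equation}\label{affine}
(B+tC)(A+tp\otimes a)^T=BA^T+t(CA^T+Ba\otimes p)\quad\text{if }Ca=0 .
\end{equation}

A \emph{wave line} is a line contained in $\M$ with direction $(p\otimes a,C)$, where $a\ne0$ and $Ca=0$. In class (II) we also require $A(a^\perp)=\R^m$ at one, and hence every, point $(A,B)$ of the line; equivalently, $a$ is not in the row space of $A$. A \emph{wave segment} is a closed segment of a wave line, or a single point of $\M$. In classes (II) and (III), a wave line through $(A,B)$ satisfies
\begin{equation}\label{pAv}
p=Av\quad\text{for some }v\perp a .
\end{equation}
In class (III) this follows from $\det(A+tp\otimes a)=1+t\,a\cdot A^{-1}p$.

We use two elementary facts. First, let $A$ have full row rank and put $A^+=A^T(AA^T)^{-1}$. Then
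\begin{equation}\label{fibre}
CA^T\text{ is symmetric}\iff C=AS\text{ for some }S\in\Sy^n .
\end{equation}
Indeed, one can take $S=A^+C+(A^+C)^T-A^+CA^T(A^+)^T$. Second, let $U\colon G\to E$ be an orientation-preserving $C^1$ diffeomorphism and let $T\in C(E;\R^{m\times n})$. Then
\begin{equation}\label{piola}
\dv T=0\text{ in }E\iff\dv\big(T(U)\cof DU\big)=0\text{ in }G,
\end{equation}
because $\int_G\langle T(U)\cof DU,D(\varphi\circ U)\rangle=\int_E\langle T,D\varphi\rangle$ for $\varphi\in C^1_0(E;\R^m)$.

\subsection{Convex Integration Lemma}
Let $\Sigma\subset\M$ be relatively open. A \emph{subsolution} is a pair $(u,V)\in C^1(\Omega;\R^m)\times C(\Omega;\R^{m\times n})$ such that $\dv V=0$ and $z=(Du,V)$ takes values in $\Sigma$. A \emph{modification} of $(u,V)$ in an open set $G\subset\Omega$ is a subsolution $(\tilde u,\tilde V)$ that equals $(u,V)$ outside a compact subset of $G$. In classes (II) and (III) we also require $\tilde u=u\circ\phi$, where $\phi$ is a $C^1$ diffeomorphism of $\R^n$ that is the identity outside a compact subset of $G$. We write $\tilde z=(D\tilde u,\tilde V)$.

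\begin{lemma}\label{block}
Let $[\rho_1,\rho_2]\subset\Sigma$ be a wave segment with $\rho_1\neq\rho_2$. Let $\rho=\lambda_1\rho_1+\lambda_2\rho_2$, where $\lambda_j>0$ and $\lambda_1+\lambda_2=1$. For every $\epsilon\in(0,1)$ there is $\delta>0$ with the following property. If a subsolution satisfies $|z-\rho|<\delta$ on an open set $G\subset\Omega$, then there are a modification in $G$ and disjoint open sets $G_j\subset G$ such that
\begin{equation}\label{phases}
|\tilde z-\rho_j|<\epsilon\ \text{ on }G_j,\qquad |G_j|\ge(1-\epsilon)\lambda_j|G|\qquad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Finitely many disjoint balls cover all but an arbitrarily small fraction of $G$. It therefore suffices to treat a ball $G$, with $\delta$ independent of the ball. Write $\rho=(A,B)$ and $\gamma=\rho_1-\rho_2=(p\otimes a,C)$, with $|a|=1$.

\emph{Step 1.} By mollifying a step function of mean zero, we find a smooth $1$-periodic function $H$ with $-\lambda_1\le H''\le\lambda_2$, such that $H''=\lambda_2$ on an interval of length $(1-\epsilon/4)\lambda_1$ and $H''=-\lambda_1$ on an interval of length $(1-\epsilon/4)\lambda_2$. Given a bounded open set $E$, take $\zeta\in C_0^\infty(E;[0,1])$ equal to $1$ on an open set of measure at least $(1-\epsilon/4)|E|$. Put
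\[
g_k(y)=k^{-2}\zeta(y)H(k\,a\cdot y),\qquad t_k(y)=\zeta(y)H''(k\,a\cdot y).
\]
Then $\rho+t_k\gamma\in[\rho_1,\rho_2]$, and uniformly in $y$,
\begin{equation}\label{gk}
Dg_k=k^{-1}\zeta H'(k\,a\cdot y)\,a+O(k^{-2}),\qquad D^2g_k=t_k\,a\otimes a+O(k^{-1}).
\end{equation}
Rapidly oscillating periodic functions converge weakly to their means. Hence, for large $k$, there are disjoint open sets $E_j\subset E$ with
\begin{equation}\label{Ej}
\rho+t_k\gamma=\rho_j\ \text{ on }E_j,\qquad |E_j|\ge(1-\epsilon/2)\lambda_j|E| .
\end{equation}

In class (I) we proceed as in \cite[Lemma 2.1]{LY26}. Take $E=G$, $h=a\cdot Dg_k$ and
\[
\tilde u=u+hp,\qquad\tilde V=V+(a\cdot Dh)C-(CDh)\otimes a .
\]
Then $\dv\tilde V=0$ and $\tilde z=z+t_k\gamma+O(k^{-1})$, which gives the result with $G_j=E_j$. From now on we are in class (II) or (III), and $v$ is as in \eqref{pAv}.

\emph{Step 2.} Let $C_1=C+Ba\otimes v$. Then $C_1a=0$, and $C_1A^T$ is symmetric by \eqref{affine}. There is $S\in\Sy^n$ with
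\[
AS=C_1,\qquad Sa=0 .
\]
In class (III), take $S=A^{-1}C_1$. In class (II), append the row $a^T$ to $A$ and a zero row to $C_1$, and apply \eqref{fibre}.

Write $S=\sum_l\mu_l\,b_l\otimes b_l$ with $b_l\perp a$, and put
\[
J_l=b_l\otimes a-a\otimes b_l,\qquad S_k=\sum_l\mu_lJ_l\,D^2g_k\,J_l^T .
\]
The field $S_k$ is symmetric and has compact support in $E$. It is divergence-free because each $J_l$ is skew. By \eqref{gk}, $S_k=t_kS+O(k^{-1})$.

Next, the vector field $X_k=(v\otimes a-a\otimes v)Dg_k$ is divergence-free, and
\[
X_k=O(k^{-1}),\qquad a\cdot X_k=O(k^{-2}),\qquad DX_k=t_k\,v\otimes a+O(k^{-1}).
\]
Along its trajectories, both $y$ and $k\,a\cdot y$ change by $O(k^{-1})$ in unit time, and hence so does $t_k$. Let $\psi$ be the time-one map of $-X_k$. It is the identity outside a compact subset of $E$, and $\det D\psi=1$. Gronwall's inequality and $(v\otimes a)^2=0$ give
\begin{equation}\label{Dpsi}
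D\psi=I-t_k\,v\otimes a+O(k^{-1}).
\end{equation}

\emph{Step 3.} Define $U(x)=x+A^+(u(x)-Ax)$ on $G$. Then $u=AU$ and $DU=I+O(\delta)$. Here and below, the constant in $O(\delta)$ depends only on the data $\rho,\rho_1,\rho_2,a,v$. Since $G$ is convex, for small $\delta$ the map $U$ is a diffeomorphism onto $E=U(G)$. We use this $E$ in Steps 1 and 2.

Define $T$ on $E$ by $V=T(U)\cof DU$. Then $T=B+O(\delta)$, and $\dv T=0$ by \eqref{piola}. Moreover $TA^T$ is symmetric, since $VDu^T=(\det DU)\,T(U)A^T$. On $G$, set
\[
\tilde U=\psi^{-1}\circ U,\qquad\tilde u=A\tilde U,\qquad\tilde V=(T+AS_k)(\tilde U)\cof D\tilde U .
\]
This pair equals $(u,V)$ outside a compact subset of $G$, and $\tilde u=u\circ\phi$ with $\phi=U^{-1}\circ\psi^{-1}\circ U$. By \eqref{piola}, $\dv\tilde V=0$. We have $\det D\tilde U=\det DU>0$ and
\[
\tilde VD\tilde u^T=(\det DU)\,(TA^T+AS_kA^T)(\tilde U),
\]
so $\tilde z$ takes values in $\M$.

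Let $t=t_k(\tilde U)$. By \eqref{Dpsi}, $D\tilde U=I+t\,v\otimes a+O(\delta)+O(k^{-1})$. Also
\[
(B+tAS)\cof(I+t\,v\otimes a)=(B+tAS)(I-t\,a\otimes v)=B+tC .
\]
Therefore $\tilde z=\rho+t\gamma+O(\delta)+O(k^{-1})$. All points of $\M$ close to $[\rho_1,\rho_2]$ lie in $\Sigma$. Put $G_j=\tilde U^{-1}(E_j)$ and note that $\det D\tilde U=1+O(\delta)$. If we choose first $\delta$ small and then $k$ large, the lemma follows from \eqref{Ej}.
\end{proof}

\subsection{Laminates and Condition $\CR$}
A \emph{laminate in $\Sigma$ with barycenter $\rho\in\Sigma$} is a finite list of weights and atoms $(\lambda_j,\rho_j)$, obtained from $(1,\rho)$ by finitely many splittings. A \emph{splitting} replaces $(\lambda,\eta)$ by $(t\lambda,\eta')$ and $((1-t)\lambda,\eta'')$, where $0<t<1$, $\eta=t\eta'+(1-t)\eta''$, $\eta'\ne\eta''$, and $[\eta',\eta'']\subset\Sigma$ is a wave segment.

\begin{theorem}\label{laminate}
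The conclusion of Lemma \ref{block} holds for every laminate $(\lambda_j,\rho_j)$ in $\Sigma$ with barycenter $\rho$.
\end{theorem}

\begin{proof}
We use induction on the number of splittings; with no splitting there is nothing to prove. Let $\delta'$ be given by Lemma \ref{block} for the last splitting, with $\epsilon/2$ in place of $\epsilon$. Apply the induction hypothesis to the preceding laminate with $\min\{\epsilon/2,\delta'\}$. Then apply Lemma \ref{block} on the open set that belongs to the atom being split.
\end{proof}

\begin{lemma}\label{chain}
Let $\rho$ and $\eta$ lie in the same component of $\Sigma$ (of a slice $\Sigma\cap\{B=B_0\}$ if $n=1$). Then $\eta$ is an atom of some laminate in $\Sigma$ with barycenter $\rho$.
\end{lemma}

\begin{proof}
A nondegenerate wave segment in $\Sigma$ can be prolonged slightly within $\Sigma$. So either endpoint can be split with the other as an atom. It thus suffices to join each point of $\Sigma$ to all nearby points (of the slice, if $n=1$) by finite chains of wave segments in $\Sigma$. In class (I) this is clear, since $\Gamma$ spans $\E$ if $n\ge2$ and equals $\R^m\times\{0\}$ if $n=1$.

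In the other classes, fix $(A,B)\in\Sigma$. Choose a basis $v_l\otimes a_l$ of the trace-free matrices. In class (II), perturb it so that no $a_l$ is in the row space of $A$. The map $(t_l)\mapsto A\prod_l(I+t_lv_l\otimes a_l)$ into $\PP(\M)$ is a submersion at $0$. Each factor is realized by a wave line
\[
t\mapsto\big(A'(I+t\,v_l\otimes a_l),\,B'(I-t\,a_l\otimes v_l)\big).
\]
Hence short chains lead from $(A,B)$ to the fiber of $\M$ over any nearby $A'$. By \eqref{fibre}, this fiber is spanned by the matrices $A'y\otimes y$ with $A'y\ne0$. Each $(0,A'y\otimes y)$ is the direction of a wave line: take $a\perp y$, outside the row space in class (II). This is possible because the row space has dimension less than $n$ and is not contained in $y^\perp$. So any two points of a small ball in the fiber are joined by a chain within that ball.
\end{proof}

Let $d(\rho)=\min\{1,\dist(\rho,\K)\}$. In classes (I) and (II), a subset of $\M$ is \emph{tame} if it is bounded. In class (III), it is \emph{tame} if $A$ and the trace-free part of $BA^T$ are bounded on it; the pressure is left free.

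\begin{definition}\label{def-R}
A tame, relatively open set $\Sigma\subset\M$ satisfies \emph{Condition $\CR$} for $\K$ if, for all $\rho\in\Sigma$ and $\epsilon>0$, there is a laminate in $\Sigma$ with barycenter $\rho$ and $\sum_j\lambda_jd(\rho_j)<\epsilon$.
\end{definition}

We recall what we need of Condition $O_N$ \cite[Definition 2.2 and Remark 2.2]{LY26}. Let $\K$ be the graph of $\sigma$. The condition provides an open ball $\mathbb B\subset\E$, numbers $0<\delta_1<\delta_2<1$, and continuous maps $\pi_i\colon\bar{\mathbb B}\to\E$, $\xi_i\colon\bar{\mathbb B}\to\K$ and $\chi_i\colon\bar{\mathbb B}\to[\delta_1,\delta_2]$, indexed modulo $N$, with
\begin{equation}\label{ON}
\pi_1(\rho)=\rho,\qquad\xi_i-\pi_i\in\Gamma,\qquad\pi_{i+1}=\chi_i\xi_i+(1-\chi_i)\pi_i .
\end{equation}
Put $\zeta_i^\lambda=\lambda\xi_i+(1-\lambda)\pi_i$. The set $\Sigma(1)$ is the union of the segments $[\zeta_i^\lambda(\rho),\pi_i(\rho')]$ with direction in $\Gamma$, where $\rho,\rho'\in\mathbb B$ and $\delta_2\le\lambda<1$. It is bounded, and the remaining requirements of Condition $O_N$ make it open.

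\begin{proposition}\label{prop-ON}
Let $\sigma$ satisfy Condition $O_N$. Then $\Sigma(1)$ satisfies Condition $\CR$ in class {\rm(I)}. If $m\ge2$, then \eqref{symm} fails.
\end{proposition}

\begin{proof}
Each point of $\Sigma(1)$ is, or splits into, points of the form $\zeta^\lambda_i(\rho)$ and $\pi_i(\rho')$. Take $\mu\in(\lambda,1)$ and split $\zeta_i^\lambda$ into $\zeta_i^\mu$ and $\pi_i$. Each $\pi_{j+1}$ splits into $\zeta_j^\mu$, with weight $\chi_j/\mu\ge\delta_1$, and $\pi_j$. After $k$ rounds of such splittings,
\[
\textstyle\sum_j\lambda_jd(\rho_j)\le C(1-\mu)+(1-\delta_1)^k,
\]
where $C$ is independent of $\mu$ and $k$. This proves the first claim.

Suppose that \eqref{symm} holds. Then $\Phi(A,B)=BA^T-AB^T$ vanishes on $\K$. By \eqref{affine} and \eqref{ON}, $\Phi(\pi_{i+1})=(1-\chi_i)\Phi(\pi_i)$. Going once around the cycle gives $\Phi=0$ on $\mathbb B$, which is impossible for $m\ge2$.
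\end{proof}

\subsection{A pointwise criterion}\label{ss-crit}
In class (III), here and in Section \ref{ss-inc}, we use the coordinates $(A,T)$ with $T=BA^T$. Then $\M=SL(n)\times\Sy^n$, and the wave lines are the nonconstant lines
\begin{equation}\label{euler}
t\mapsto\big((I+t\,w\otimes\nu)A,\ T+tS\big),\qquad|\nu|=1,\quad w\perp\nu,\quad S\in\Sy^n,\quad S\nu=0,
\end{equation}
with the same affine parameter as before. This follows from \eqref{affine} and \eqref{pAv}, through $a=A^T\nu$, $p=w$ and $C=(S-T\nu\otimes w)A^{-T}$.

In classes (I) and (II), let $\mathcal H$ be a closed subgroup of $SO(m)\times SO(n)$, acting by $(A,B)\mapsto(Q_1AQ_2^T,Q_1BQ_2^T)$. In class (III), let $\mathcal H=SO(n)\times SO(n)\times\R$, acting by
\[
(A,T)\mapsto(Q_1AQ_2^T,\ Q_1TQ_1^T+sI).
\]
In each case $\mathcal H$ acts by affine isometries that preserve $\M$ and the wave lines. Its orbits are closed submanifolds. For $\rho\in\M$, put
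\[
\W(\rho)=\{\xi\in\K:[\rho,\xi]\text{ is a wave segment}\}.
\]
The set $\W(\rho)-\rho$ lies in the tangent space $T_\rho\M$.

\begin{theorem}\label{criterion}
Let $\K\cap\M$ be invariant under $\mathcal H$, let $\rho_0\in\M$, and let $\mathcal O$ be the orbit of $\rho_0$. Assume the following.
\begin{itemize}
\item[(H1)] If $\rho_k\to\rho$ in $\M$ and $\xi\in\W(\rho)$, then for large $k$ there are $\xi_k\in\W(\rho_k)$ with $\xi_k\to\xi$.
\item[(H2)] No nonzero linear functional on $T_{\rho_0}\M$ vanishes on $T_{\rho_0}\mathcal O$ and is nonnegative on $\W(\rho_0)-\rho_0$.
\end{itemize}
Then $\rho_0$ is flexible.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\mathcal N$ be the orthogonal complement of $T_{\rho_0}\mathcal O$ in $T_{\rho_0}\M$. By (H2) and compactness of the unit sphere, there are finitely many nonzero $\gamma_i\in\W(\rho_0)-\rho_0$ and constants $0<c\le L$ such that
\[
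|\gamma_i|\le L,\qquad\max_i\langle e,\gamma_i\rangle\ge c|e|\quad\forall\,e\in\mathcal N .
\]
Let $\kappa=c/(2L^2)$. If $e\in\mathcal N$, $|e|\le r$, and $i$ attains the maximum, then
\begin{equation}\label{contract}
|e-\kappa r\gamma_i|^2\le|e|^2-2\kappa cr|e|+\kappa^2L^2r^2\le\theta^2r^2,\qquad\theta^2=1-\frac{3c^2}{4L^2}<1 .
\end{equation}
The second inequality holds at $|e|=0$ and at $|e|=r$, and hence in between by convexity.

Let $\U=\{\rho\in\M:\dist(\rho,\mathcal O)<r\}$. We claim that, if $r$ is small, every $\rho\in\U$ has a point $\xi\in\W(\rho)\setminus\{\rho\}$ with
\begin{equation}\label{back}
\rho^-:=\rho-\kappa r(\xi-\rho)\in\U,\qquad|\xi-\rho^-|<2L .
\end{equation}
By invariance, we may assume that $\rho_0$ is a point of $\mathcal O$ nearest to $\rho$. The orthogonal projection $e$ of $\rho-\rho_0$ onto $T_{\rho_0}\M$ then lies in $\mathcal N$, with $|e|<r$ and $\rho-\rho_0=e+O(r^2)$. Choose $i$ as in \eqref{contract}. By (H1) there is $\xi\in\W(\rho)$ with $\xi-\rho=\gamma_i+o(1)$ as $r\to0$, uniformly for $|\rho-\rho_0|<r$. The point $\rho^-$ lies on a wave line, hence in $\M$, and $|\rho^--\rho_0|\le\theta r+o(r)$. This proves the claim, and we fix such an $r$.

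\emph{Step 2.} Define
\[
\Sigma=\{(1-\lambda)\rho+\lambda\xi:\ \rho\in\U,\ \xi\in\W(\rho),\ |\xi-\rho|<2L,\ 0\le\lambda<1\}.
\]
This set is tame, and it contains $\U$ by \eqref{back}. To see that it is relatively open, let $\eta=(1-\lambda)\rho+\lambda\xi\in\Sigma$ and $\eta_k\to\eta$ in $\M$. Since $\xi\in\W(\eta)$, (H1) gives $\xi_k\in\W(\eta_k)$ with $\xi_k\to\xi$. The points $\rho_k=(\eta_k-\lambda\xi_k)/(1-\lambda)$ lie in $\M$, converge to $\rho$, and satisfy $\xi_k\in\W(\rho_k)$. Hence $\eta_k\in\Sigma$ for large $k$.

A point of $\Sigma\setminus\U$ splits along its defining segment into a point of $\U$ and a point as close to $\K$ as we wish. By \eqref{back}, a point $\rho\in\U$ splits along $[\rho^-,\xi)\subset\Sigma$ in the same way, with weight at most $(1+\kappa r)^{-1}$ on $\rho^-\in\U$. After $k$ such splittings, the weight left at the last point of $\U$ is at most $(1+\kappa r)^{-k}$. So $\Sigma$ satisfies Condition $\CR$.
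\end{proof}

\begin{remark}\label{rk-half}
Let $\K$ be the graph of a strictly rank-one monotone $\sigma$, and let $\rho_0=(A,B)\notin\K$. If $\xi\in\W(\rho_0)$ has first component $A+p\otimes a$, then
\[
\langle B-\sigma(A),p\otimes a\rangle=\langle\sigma(A+p\otimes a)-\sigma(A),p\otimes a\rangle>0 .
\]
Thus (H2) fails when $\mathcal H$ is trivial.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s-3}

Let $X_0$ be the set of fields $z=(Du,V)$, where $(u,V)$ is a modification of $(\bar u,\bar V)$ in $\Omega$. It is closed under further modifications. Since $\Omega$ is connected, every $z\in X_0$ takes values in $\Sigma_0$.

\subsection{Main stage theorem}

\begin{theorem}\label{stage}
For $z\in X_0$ and $\epsilon\in(0,1)$, there are $\tilde z\in X_0$ and finitely many disjoint cubes $Q_i\subset\Omega$ of diameter less than $\epsilon$ such that
\[
\tilde z=z\ \text{ outside }\bigcup_iQ_i,\qquad\int_{Q_i}(\tilde z-z)\,dx=0,\qquad\int_\Omega d(\tilde z)\,dx\le4\epsilon|\Omega| .
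\]
\end{theorem}

\begin{proof}
For each $x\in\Omega$, choose a laminate in $\Sigma$ with barycenter $z(x)$ and $\sum_j\lambda_jd(\rho_j)<\epsilon$. Since $z$ is continuous, Theorem \ref{laminate} applies to this laminate on every small cube centered at $x$. By Vitali's covering theorem, finitely many disjoint cubes $Q_i$ of this kind, of diameter less than $\epsilon$, cover $\Omega$ up to measure $\epsilon|\Omega|$. Modify $z$ in each of them.

The function $d$ is $1$-Lipschitz and bounded by $1$, so \eqref{phases} gives $\int_{Q_i}d(\tilde z)\le3\epsilon|Q_i|$. Finally, gradients of compactly supported maps have integral zero, and so do compactly supported divergence-free fields.
\end{proof}

\subsection{Uniform bounds}

\begin{lemma}\label{bounds}
On $X_0$, the gradient $Du$ is bounded in $L^\infty$. The field $V$ is bounded in $L^\infty$ in classes {\rm(I)} and {\rm(II)}. In class {\rm(III)}, $V$ is bounded in each $L^q$ with $q<\infty$, and the maps $\phi$ with $u=\bar u\circ\phi$ are volume-preserving and uniformly bi-Lipschitz on $\R^n$.
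\end{lemma}

\begin{proof}
Since $\Sigma$ is tame, only class (III) needs proof. In $\Omega$, the matrix $D\phi=D\bar u(\phi)^{-1}Du$ is uniformly bounded and has determinant $1$. Elsewhere $D\phi=I$. So the derivatives of $\phi$ and $\phi^{-1}$ are uniformly bounded on $\R^n$.

Both $u$ and $\bar u$ are volume-preserving diffeomorphisms of $\Omega$ onto $\bar u(\Omega)$. Put $T=(VDu^T)\circ u^{-1}$, so that $V=T(u)\cof Du$, and define $\bar T$ in the same way. Then $T-\bar T$ is continuous, has compact support in $\bar u(\Omega)$, and is divergence-free by \eqref{piola}. Write $T-\bar T=T^0+hI$ with $\tr T^0=0$. By tameness, $T^0$ is uniformly bounded. Moreover
\[
\Delta h=-\dv\dv T^0\quad\text{in }\R^n .
\]
Since $h$ has compact support, it is a sum of second-order Riesz transforms of the entries of $T^0$. These transforms are bounded on $L^q(\R^n)$ for $1<q<\infty$ \cite{St70}. This bounds $T$, and hence $V$, in $L^q$.
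\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1.} Let $X$ be the weak closure of $X_0$ in $L^2(\Omega;\E)$. By Lemma \ref{bounds}, it is a compact metrizable space. By the same lemma and the Arzel\`a--Ascoli theorem, each $z\in X$ has the form $(Du,V)$ for a unique pair satisfying (b), (c) and (d), and the map $z\mapsto u\in C(\bar\Omega;\R^m)$ is continuous. So (a) holds on a nonempty open subset of $X$. By Baire's theorem, it suffices to show that \eqref{pdr} and (e) hold on residual subsets of $X$.

\emph{Step 2.} As $\epsilon\to0$, the fields $\tilde z$ of Theorem \ref{stage} converge weakly to $z$. Indeed, $\tilde z-z$ is bounded in $L^2$, and it is supported on small cubes on which it has mean zero. Hence every $z\in X$ is the weak limit of a sequence $z_k\in X_0$ with $\int_\Omega d(z_k)\to0$.

The $L^2$ norm is lower semicontinuous on $X$, so its points of continuity form a residual set. If $z$ is such a point, then $z_k\to z$ strongly, and so $d(z)=0$ a.e. Since $\K$ is closed, \eqref{pdr} holds.

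\emph{Step 3.} Let $d_0=\diam\PP(\Sigma_0)$. It is positive, because $\PP(\Sigma_0)$ is open in $\PP(\M)$. For $z\in X$, the gradient $Du$ lies a.e. in the closed convex hull of $\PP(\Sigma_0)$. Hence $\omega_{Du}\le d_0$.

For a cube $Q\subset\Omega$ and $0<\kappa<d_0$, let $X(Q,\kappa)$ be the set of $z\in X$ such that the averages of $Du$ over some two subsets of $Q$ of positive measure differ by more than $\kappa$. This set is open. To see that it is dense, let $z\in X_0$. Choose $\eta_1,\eta_2\in\Sigma_0$ with $|\PP\eta_1-\PP\eta_2|>\kappa$, and two distinct points $x_1,x_2$ in the interior of $Q$. By Lemma \ref{chain} and Theorem \ref{laminate}, we can modify $z$ in an arbitrarily small ball around $x_l$ so that it is as close as we wish to $\eta_l$ on a nonempty open subset of that ball. The resulting fields lie in $X(Q,\kappa)$, and they converge weakly to $z$ as the balls shrink.

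The intersection of the sets $X(Q,\kappa)$, over rational $\kappa$ and cubes with rational vertices, is therefore residual. On it, $\omega_{Du}\ge d_0$ everywhere in $\Omega$. This proves (e). \qed

\section{Verification of Condition $\CR$}\label{s-4}

\subsection{The quartic integrand}

\begin{proposition}\label{prop-quartic}
Let $m=2$ and $n\ge3$, and let $\K$ be the graph of $DF$, with $F$ as in \eqref{quartic}. For every sufficiently large $\lambda$, some point $(\lambda P,B_\lambda)$ is flexible in class {\rm(II)}.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $\epsilon=\lambda^{-2}$, $F_\epsilon(A)=\frac\epsilon2|A|^2+\frac12|{\wedge^2}A|^2$ and
\[
\sigma_\epsilon(A)=DF_\epsilon(A)=(\epsilon+|A|^2)A-AA^TA .
\]
The map $(A,B)\mapsto(\lambda A,\lambda^3B)$ preserves $\M$ and the wave lines, and it takes the graph of $\sigma_\epsilon$ to that of $DF$. So we let $\K$ be the graph of $\sigma_\epsilon$ and look for a flexible point $(P,B)$. We apply Theorem \ref{criterion} with $\mathcal H=\{I\}\times SO(n)$.

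Let $|a|=1$. The minors of $A+p\otimes a$ are affine in $p$. Hence $F_\epsilon(A+p\otimes a)$ is a quadratic polynomial in $p$ with Hessian at least $\epsilon I$, and the equation
\begin{equation}\label{jump}
\sigma_\epsilon(A+p\otimes a)a=Ba
\end{equation}
has a unique solution $p$, which depends continuously on $(A,B)$. By \eqref{symm} and \eqref{affine}, $\W(A,B)$ consists exactly of the points $(A+p\otimes a,\sigma_\epsilon(A+p\otimes a))$ for which $A(a^\perp)=\R^2$ and \eqref{jump} holds. Keeping $a$ fixed, we obtain (H1).

\emph{Step 2.} Write $2\times n$ matrices as $[X',X'']$, where $X'$ is $2\times2$. Write unit vectors as $a=(\alpha,\beta)\in\R^2\times\R^{n-2}$. Let $e_1$ and $f_1$ be the first basis vectors of $\R^2$ and $\R^{n-2}$. We choose
\[
\rho_0=(P,\ \sigma_\epsilon(P)+N_0),\qquad N_0=[I,Z],\qquad Z=2\,e_1\otimes f_1 .
\]
Then $\rho_0\in\M$, and $P(a^\perp)=\R^2$ means $\beta\ne0$. Let $G_p=|p|^2I-p\otimes p$. Expanding $\sigma_\epsilon$ gives
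\begin{align*}
\sigma_\epsilon(P+p\otimes a)&=\sigma_\epsilon(P)+D\sigma_\epsilon(P)[p\otimes a]+G_p(P-\alpha\otimes a),\\
D\sigma_\epsilon(P)[p\otimes a]\,a&=(\epsilon+|\beta|^2)p+(p\cdot\alpha)\alpha .
\end{align*}
Since $(P-\alpha\otimes a)a=0$, equation \eqref{jump} at $\rho_0$ reads
\begin{equation}\label{peq}
(\epsilon+|\beta|^2)p+(p\cdot\alpha)\alpha=N_0a=\alpha+Z\beta .
\end{equation}

We describe tangent vectors at $\rho_0$ by $(\dot A,\dot N)$, where $N=B-\sigma_\epsilon(A)$. The elements of $\W(\rho_0)-\rho_0$ are then
\begin{equation}\label{dirs}
\dot A=p\otimes a,\qquad\dot N=-N_0+G_p(P-\alpha\otimes a),
\end{equation}
with $\beta\ne0$ and $p$ given by \eqref{peq}. The tangent vectors to the orbit are $(P\Theta,N_0\Theta)$ with $\Theta$ skew. Define a linear map on $T_{\rho_0}\M$ by
\[
\Lambda(\dot A,\dot N)=\big(\sym\dot A',\ \ \dot N'+N_0\dot A^T,\ \ \dot A''-\dot N''\big)\in\Sy^2\times\Sy^2\times\R^{2\times(n-2)} .
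\]
The middle entry is symmetric because it is the derivative of $NA^T$. If $\Lambda(\dot A,\dot N)=0$, then $(\dot A,\dot N)=(P\Theta,N_0\Theta)$ for the skew matrix
\[
\Theta=\begin{pmatrix}\dot A'&\dot A''\\-(\dot A'')^T&0\end{pmatrix}.
\]
So every functional that vanishes on $T_{\rho_0}\mathcal O$ factors through $\Lambda$.

On the vector \eqref{dirs}, the middle entry of $\Lambda$ is
\[
-I+G_p(I-\alpha\otimes\alpha)+N_0a\otimes p=\epsilon\,p\otimes p+\big(|\beta|^2|p|^2+(p\cdot\alpha)^2-1\big)I .
\]
Here we used \eqref{peq} and the planar identity
\[
G_p(|\alpha|^2I-\alpha\otimes\alpha)+(p\cdot\alpha)\,\alpha\otimes p=(p\cdot\alpha)^2I,
\]
which it suffices to check for $\alpha=e_1$. We separate the middle entry into its trace-free part, divided by $\epsilon$, and half its trace. After this invertible linear change, the image of \eqref{dirs} under $\Lambda$ is
\begin{equation}\label{geps}
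\begin{split}
g_\epsilon(a,p)=\Big(&\sym(p\otimes\alpha),\quad p\otimes p-\tfrac12|p|^2I,\\
&\big(\tfrac\epsilon2+|\beta|^2\big)|p|^2+(p\cdot\alpha)^2-1,\quad Z+(G_p\alpha+p)\otimes\beta\Big).
\end{split}
\end{equation}
These vectors lie in $\mathbb Y=\Sy^2\times\Sy^2_0\times\R\times\R^{2\times(n-2)}$, where $\Sy_0^2$ is the space of trace-free symmetric matrices. Condition (H2) holds if $0$ is an interior point of their convex hull.

\emph{Step 3.} For a unit vector $e\in\R^2$, let $e^\perp$ be its rotation by $\pi/2$. The vector $g_0(a,p)$ is a limit of the vectors \eqref{geps} as $\epsilon\to0$ in each of the following cases:
\begin{itemize}
\item[(A)] $\beta\ne0$, and $p$ solves \eqref{peq} with $\epsilon=0$;
\item[(B)] $a=(e,0)$ with $e^\perp\cdot e_1\ne0$, and $p=e+se^\perp$ with $s\ne0$.
\end{itemize}
For (A), keep $a$ fixed. For (B), take $\beta=\epsilon\vartheta f_1$ and $\alpha=(1-\epsilon^2\vartheta^2)^{1/2}e$ with $\vartheta\ne0$. Then \eqref{peq} gives $p\cdot e\to1$ and $p\cdot e^\perp\to2\vartheta\,e^\perp\cdot e_1$.

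It suffices to show that no nonzero functional on $\mathbb Y$ is nonnegative on all these limits. Indeed, $0$ is then interior to the convex hull of finitely many of them, and this persists for small $\epsilon$.

\emph{Step 4.} Let $(S,M,\mu,Y)\in\mathbb Y$ satisfy
\begin{equation}\label{sep}
p\cdot S\alpha+p\cdot Mp+\mu\big(|\beta|^2|p|^2+(p\cdot\alpha)^2-1\big)+\langle Y,Z\rangle+(G_p\alpha+p)\cdot Y\beta\ge0
\end{equation}
in cases (A) and (B).

In case (B), the left side is a polynomial in $s$ of degree at most two. Its $s^2$ coefficient $e^\perp\cdot Me^\perp$ is nonnegative for a dense set of $e$. Since $\tr M=0$, we get $M=0$. The coefficient $e^\perp\cdot Se$ of $s$ must then vanish, so $S=s_0I$ for some $s_0\in\R$.

In case (A), take $\alpha=(1-t^2)^{1/2}e$ and $\beta=tf$, with unit vectors $e,f$ and $t\downarrow0$. With $c=e^\perp\cdot Zf$, we have
\[
p\cdot e=(1-t^2)^{1/2}+t\,e\cdot Zf,\qquad p\cdot e^\perp=c/t,\qquad G_p\alpha=c^2t^{-2}e+O(t^{-1}).
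\]
The left side of \eqref{sep} is $c^2t^{-1}\,e\cdot Yf+O(1)$. Thus $e\cdot Yf\ge0$ on the dense set of pairs $(e,f)$ with $c\ne0$. Replacing $e$ by $-e$ gives $Y=0$.

Finally take $\alpha=\sin\theta\,e_1$ and $\beta=\cos\theta\,f_1$ with $|\theta|<\pi/2$. Then $p=(\sin\theta+2\cos\theta)e_1$, and \eqref{sep} becomes
\[
s_0\sin\theta\,(\sin\theta+2\cos\theta)+\mu\big((\sin\theta+2\cos\theta)^2-1\big)\ge0 .
\]
The choices $\theta=0$ and $\tan\theta=-2$ give $3\mu\ge0$ and $-\mu\ge0$. So $\mu=0$, and small $\theta$ of both signs give $s_0=0$. This proves (H2) for all small $\epsilon$.
\end{proof}

\subsection{Incompressible isotropic materials}\label{ss-inc}

\begin{proposition}\label{prop-inc}
Let $n$ and $W$ be as in Theorem \ref{main3}, and let $\K$ be given by \eqref{KW}. Then every point of $\M$ in class {\rm(III)} is flexible.
\end{proposition}

The proof needs two lemmas. Let $\tau(A)$ be the trace-free part of $DW(A)A^T$. For a unit vector $\nu$ and $w\perp\nu$, put
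\[
P_\nu=I-\nu\otimes\nu,\qquad A^*=(I+w\otimes\nu)A,\qquad\tau^*=\tau(A^*),\qquad f_\nu(w)=W(A^*).
\]
The function $f_\nu$ is strictly convex on $\nu^\perp$, and its gradient is $P_\nu\tau^*\nu$.

\begin{lemma}\label{stress}
Let $A\in SL(n)$ and $b=AA^T$.
\begin{itemize}
\item[(a)] Every eigenvector of $b$ is an eigenvector of $\tau(A)$, so $\tau(A)$ is symmetric. The corresponding eigenvalues satisfy the Baker--Ericksen inequalities $(\tau_i-\tau_j)(b_i-b_j)\ge0$.
\item[(b)] There is $C=C(A,W)$ such that $C^{-1}\le|P_\nu\tau^*\nu|\le C|\tau^*|/|w|$ for all $\nu$ and all $w\perp\nu$ with $|w|\ge C$. In particular, $|w|\le C^2|\tau^*|$ for such $w$.
\item[(c)] In the coordinates of Section \ref{ss-crit}, $\K=\{(A,\tau(A)+sI):A\in SL(n),\ s\in\R\}$. This set is invariant under $\mathcal H$ and satisfies {\rm(H1)}. The set $\W(A,T)$ consists of the points $(A^*,\tau^*+sI)$ with
\begin{equation}\label{traction}
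P_\nu(\tau^*-T)\nu=0,\qquad s=\nu\cdot(T-\tau^*)\nu .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is classical; we include the argument. On $SL(n)$, $W$ depends only on the singular values. Hence $\tau(Q_1AQ_2^T)=Q_1\tau(A)Q_1^T$ for all $Q_1,Q_2\in O(n)$ with equal determinants. Let $\nu$ be a unit eigenvector of $b$ and let $Q_1=I-2\nu\otimes\nu$. Then $Q_2=A^{-1}Q_1A$ is orthogonal and $Q_1AQ_2^T=A$. So $\tau(A)$ commutes with $Q_1$, and $\nu$ is an eigenvector of $\tau(A)$.

For any unit vector $\nu$, the matrix $b^*=A^*(A^*)^T$ satisfies $b^*\nu=b\nu+(\nu\cdot b\nu)w$. Thus $\nu$ is an eigenvector of $b^*$ when $w$ equals
\[
w_\nu=-P_\nu b\nu/(\nu\cdot b\nu).
\]
It follows that $w_\nu$ is a critical point, and hence the minimum point, of $f_\nu$. Monotonicity of the gradient between $w_\nu$ and $0$ gives $P_\nu\tau(A)\nu\cdot P_\nu b\nu\ge0$. Taking $\nu$ to be the normalized sum of two orthonormal eigenvectors gives the inequalities.

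(b) By strict convexity and compactness, $f_\nu(w_\nu+e)-f_\nu(w_\nu)\ge c>0$ for all orthonormal pairs $\nu,e$. By convexity, $|P_\nu\tau^*\nu|\ge c$ whenever $|w-w_\nu|\ge1$. For the upper bound, note that $\tau^*$ commutes with
\begin{equation}\label{binv}
(b^*)^{-1}=(w\cdot b^{-1}w)\,\nu\otimes\nu+O(|w|).
\end{equation}
So the commutator of $\tau^*$ and $\nu\otimes\nu$ is $O(|\tau^*|/|w|)$. Applied to $\nu$, this commutator gives $P_\nu\tau^*\nu$.

(c) The form and invariance of $\K$ follow from (a) and its proof, and \eqref{traction} follows from \eqref{euler}. The first equation in \eqref{traction} says that $w$ minimizes the strictly convex function $w'\mapsto f_\nu(w')-w'\cdot T\nu$ on $\nu^\perp$. Let $(A_k,T_k)\to(A,T)$ and keep $\nu$ fixed. The corresponding functions converge locally uniformly, so for large $k$ they have local minimum points $w_k\to w$. These give the points required in (H1).
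\end{proof}

\begin{lemma}\label{large}
Let $A\in SL(n)$, and let $e_1,\dots,e_n$ be an orthonormal basis in which all off-diagonal entries of $b=AA^T$ are nonzero. Let $R=\diag(R_1,\dots,R_n)$ in this basis, with distinct $R_i$, and let $T_0\in\Sy^n$. Then $(A,T_0+rR)$ is flexible for all sufficiently large $r$.
\end{lemma}

\begin{proof}
By Theorem \ref{criterion} and Lemma \ref{stress}(c), it suffices to prove (H2). Put $T_r=T_0+rR$, and suppose that (H2) fails at $(A,T_r)$ along a sequence $r\to\infty$.

\emph{Step 1.} Tangent vectors have the form $(LA,S)$ with $\tr L=0$ and $S\in\Sy^n$. Write the functional that violates (H2) as
\[
\langle Z_r,L\rangle+r^{-1}\langle N_r,S\rangle,\qquad\tr Z_r=0,\quad N_r\in\Sy^n,\quad|Z_r|+|N_r|=1 .
\]
We may assume $(Z_r,N_r)\to(Z,N)$. The functional vanishes on $(0,I)$, and on $(A\Theta,0)$ and $(\Theta A,\Theta T_r-T_r\Theta)$ for all skew $\Theta$. In the limit,
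\begin{equation}\label{inv}
\tr N=0,\qquad bZ=Z^Tb,\qquad\langle Z,\Theta\rangle+\langle N,\Theta R-R\Theta\rangle=0 .
\end{equation}
Since $\tr N_r=0$, nonnegativity means that
\begin{equation}\label{ineq}
w\cdot Z_r\nu+r^{-1}\langle N_r,\tau^*-T_r\rangle\ge0\qquad\text{whenever }P_\nu(\tau^*-T_r)\nu=0 .
\end{equation}

We test \eqref{ineq} with $\nu$ near an eigenvector of $R$. For $i\ne j$, $s\in\R$, and $\theta=\sum_{l\ne i}\theta_le_l$ with $|\theta_l|\le1$, put
\[
\nu=\frac{e_i+\theta}{|e_i+\theta|},\qquad w=sP_\nu e_j .
\]
Then $|s|/\sqrt2\le|w|\le|s|$. The vectors $e_l-\theta_le_i$, $l\ne i$, form a basis of $\nu^\perp$. For a matrix $Y$, let
\[
\Xi_l(\theta,Y)=\frac{(e_l-\theta_le_i)\cdot Y(e_i+\theta)}{R_l-R_i}.
\]
Then $\Xi_l(\theta,R)=\theta_l$ and $|\Xi_l(\theta,Y)|\le C|P_\nu Y\nu|$. The constraint in \eqref{ineq} is equivalent to
\begin{equation}\label{fixed}
\theta_l=\Xi_l\big(\theta,(\tau^*-T_0)/r\big)\qquad\forall\,l\ne i .
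\end{equation}

\emph{Step 2.} Fix $i\ne j$ and $s$. The right side of \eqref{fixed} is continuous in $\theta$ and is $O(1/r)$. For large $r$, Brouwer's theorem gives a solution $\theta=O(1/r)$. Passing to the limit in \eqref{ineq}, we get
\[
s\,e_j\cdot Ze_i-\langle N,R\rangle\ge0 .
\]
Since $s$ is arbitrary, $Z$ is diagonal. By \eqref{inv}, $Z$ commutes with $b$, whose off-diagonal entries are nonzero. So $Z$ is a multiple of $I$, and $Z=0$ because it is trace-free. Now \eqref{inv} shows that $N=\diag(n_1,\dots,n_n)$, with $\tr N=0$ and $|N|=1$.

\emph{Step 3.} Choose $i$ and $j$ so that $n_i>0$ is the largest and $n_j<0$ is the smallest diagonal entry of $N$. Fix $M\ge1$. For each $r$, restrict $s$ to a half-line on which $s\,e_j\cdot Z_re_i\le0$. We solve
\begin{equation}\label{miranda}
\theta_l-\Xi_l\Big(\theta,\ M\frac{\tau^*}{|\tau^*|}-\frac{T_0}r\Big)=0\quad(l\ne i),\qquad|\tau^*|-Mr=0
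\end{equation}
in a box $|\theta_l|\le1$, $s_0\le|s|\le s_1$.

If $s_0$ is large, then $\tau^*\ne0$ there, and by Lemma \ref{stress}(b) the terms $\Xi_l$ in \eqref{miranda} are bounded by $C(M/|s|+1/r)$. Fix $s_0$ so that this is less than $1$ for all large $r$. For large $r$ we have $|\tau^*|<Mr$ on the face $|s|=s_0$. By Lemma \ref{stress}(b), $|\tau^*|>Mr$ on the face $|s|=s_1$ if $s_1=s_1(r)$ is large. Thus each function in \eqref{miranda} has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem, the functions have a common zero $(\theta,s)$.

This zero satisfies \eqref{fixed}. Since $|\tau^*|=Mr$, we have $|s|\to\infty$ as $r\to\infty$, and $|s|\le CMr$ by Lemma \ref{stress}(b). Together with $|\theta|\le C(M/|s|+1/r)$, this gives $\theta\to0$ and $|s||\theta|\le CM$. Consequently,
\begin{equation}\label{small}
w\cdot Z_r\nu\le s\,e_j\cdot Z_re_i+C|s||\theta||Z_r|\le CM|Z_r|\to0 .
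\end{equation}
Along a subsequence, $\tau^*/|\tau^*|\to\hat\tau$ with $\tr\hat\tau=0$ and $|\hat\tau|=1$. By \eqref{ineq} and \eqref{small},
\begin{equation}\label{limit}
M\langle N,\hat\tau\rangle\ge\langle N,R\rangle .
\end{equation}

\emph{Step 4.} From $b^*=(\nu\cdot b\nu)\,w\otimes w+O(|w|)$ and \eqref{binv}, we obtain
\[
s^{-2}b^*\to(e_i\cdot be_i)\,e_j\otimes e_j,\qquad s^{-2}(b^*)^{-1}\to(e_j\cdot b^{-1}e_j)\,e_i\otimes e_i .
\]
So the largest and smallest eigenvalues of $b^*$ are eventually simple, and their eigenspaces converge to $\R e_j$ and $\R e_i$. If $n=3$, the remaining eigenspace converges to $\R e_k$, where $k\ne i,j$. By Lemma \ref{stress}(a), $\hat\tau$ is diagonal, with largest entry $\hat\tau_j$ and smallest entry $\hat\tau_i$. Since $\hat\tau$ is trace-free and has norm one, $\hat\tau_j-\hat\tau_i\ge n^{-1/2}$. Put $k=i$ if $n=2$. Using $\tr N=0$, we find
\[
\langle N,\hat\tau\rangle=n_j(\hat\tau_j-\hat\tau_k)-n_i(\hat\tau_k-\hat\tau_i)\le-n^{-1/2}\min\{n_i,|n_j|\}<0 .
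\]
This bound does not depend on $M$. For large $M$ it contradicts \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-inc}]
We first show that the midpoint $\rho$ of a wave segment with flexible endpoints is flexible. For fixed $w,\nu,S$, formula \eqref{euler} defines homeomorphisms $\Phi_t$ of $\M$. Suppose that $\Phi_{\pm1}(\rho)$ lie in sets $\Sigma_\pm$ that satisfy Condition $\CR$. Choose a bounded, relatively open neighborhood $\mathcal V$ of $\rho$ with $\Phi_{\pm1}(\mathcal V)\subset\Sigma_\pm$. The set
\[
\Sigma_+\cup\Sigma_-\cup\bigcup_{|t|<1}\Phi_t(\mathcal V)
\]
is tame and relatively open. It satisfies Condition $\CR$, because each point of $\Phi_t(\mathcal V)$ splits inside it into a point of $\Sigma_+$ and a point of $\Sigma_-$.

Now let $(A,T)\in\M$ with $b=AA^T\ne I$. Since $\det b=1$, the matrix $b$ is not scalar. So each off-diagonal entry of $Q^TbQ$ is a nonzero real-analytic function of $Q\in SO(n)$, and there is an orthonormal basis in which none of these entries vanishes. In this basis let $R=\diag(0,1,\dots,n-1)$. By Lemma \ref{large}, the points $(A,T\pm rR)$ are flexible for large $r$. Since $Re_1=0$, they are the endpoints of a wave segment. Hence $(A,T)$ is flexible.

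If $AA^T=I$, then $(A,T)$ is the midpoint of the wave segment with endpoints $((I\pm e_2\otimes e_1)A,T)$. These are flexible by the preceding paragraph.
\end{proof}

\end{document}
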